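# Every finite-dimensional large deviation singularity occurs in a boundary-driven diffusive system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Large deviation functions of weak-noise systems with finitely many variables have a wide variety of singularities, few of which have been found in driven diffusive systems. We show that all of them occur there. Given a confining weak-noise system of $n$ variables, we construct a diffusive system of $2n+1$ locally conserved densities that obeys the Einstein relation and is driven only by its boundaries. On an $n$-dimensional plane of profiles, its large deviation function equals the given one exactly, with the same limit sets and optimal histories. This settles, for systems with several species, an expectation of Baek and Kafri. In particular, competition between metastable states, trees of switching lines and every Landau theory, with any number of order parameters, arise without a bulk field.

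## 1. Introduction

The steady state of a system with noise of strength $N^{-1}$ is described by a large deviation function (LDF) $\phi$, through $P_{\rm s}\sim e^{-N\phi}$ [1]. Away from equilibrium, $\phi$ can fail to be differentiable although the dynamics is smooth. Since the work of Graham and Tél [2], many such singularities have been found in finite-dimensional systems. They include kinks caused by competing limit sets [3], cusps attached to saddle points [4], and trees of switching lines [5, 6].

Less is known about driven diffusive systems, where the LDF is a functional of the density profile and is given by macroscopic fluctuation theory (MFT) [7]. Non-differentiability was proved for the weakly asymmetric exclusion process [8], and multicritical points were later found in the same model [9]. Cusps were found in two models without a bulk field [10]. Baek and Kafri [11] divided the known singularities into those due to multiple limit sets and Landau-like ones. They noted that neither the first class nor trees had been seen in a diffusive system, and that only cusps had been seen under pure boundary driving. They expected that the missing behaviors could be produced in suitable diffusive systems.

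Here we prove a general form of this expectation. To a finite-dimensional system with LDF $\phi(a)$ we associate a boundary-driven diffusive system with LDF $\Phi[\rho]$, a plane of profiles $\rho^a$, and a linear observable $a(\rho)$, such that

$$\Phi[\rho^a]=\min_{\rho:\,a(\rho)=a}\Phi[\rho]=\phi(a)\qquad\text{for all }a\in\mathbb R^n. \tag{1}$$

This identity involves no limit or approximation, so it also transfers singularities that are degenerate or have infinitely many branches. We show in addition that the minimum of any smooth Landau free energy can be obtained in this way, up to a smooth term.

Several ingredients have precedents. Poláčik embedded arbitrary vector fields in parabolic equations [12], and fast diffusion is known to reduce reaction–diffusion equations to ordinary differential equations [13]. These results concern noiseless motion, whereas (1) requires control of all histories. Our rotating drift, and the nonlocal functional used to control it, resemble those of the ABC model [14]. The lower bound on the action follows the Hamilton–Jacobi method of MFT [7]. Section 3.2 uses the classical realization of singularities by normals to a hypersurface [15]. LDFs with several stationary profiles have been established for reaction–diffusion models [16], but there the density is not conserved.

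Section 2 defines the two variational problems. Section 3 constructs finite-dimensional systems with prescribed singularities. Section 4 presents the diffusive model, proves (1) and draws the consequences. Section 5 lists the remaining questions.

## 2. General formalism

### 2.1. Finite-dimensional systems

Consider a Langevin equation on $\mathbb R^n$ with drift $F(a)$ and noise covariance $N^{-1}\chi(a)$. With $|\xi|_a^2\equiv\xi\cdot\chi(a)^{-1}\xi$, its action and Hamiltonian are

$$I[a]=\frac12\int dt\,|\dot a-F(a)|_a^2,\qquad h(a,P)=P\cdot F(a)+\frac12P\cdot\chi(a)P. \tag{2}$$

Let $U(a,b)$ be the infimum of $I$ over histories of any duration from $a$ to $b$. Call $a$ and $b$ equivalent if $U(a,b)=U(b,a)=0$. We make two assumptions.

**(A1)** $F$ and $\chi$ are smooth and bounded, and $\chi\ge\chi_0>0$. Their first derivatives are $O(1/|a|)$ and their second derivatives are bounded. For large $|a|$, $a\cdot F(a)\le-c_0|a|$ with $c_0>0$.

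**(A2)** The $\omega$-limit sets of $\dot a=F(a)$ fill out parts of only finitely many equivalence classes $\Gamma_1,\dots,\Gamma_l$. We call these classes the limit sets.

The LDF is given by the Freidlin–Wentzell formula [1, Chapter 6],

$$\phi(b)=\min_\alpha\,[W_\alpha+U(\Gamma_\alpha,b)]. \tag{3}$$

Here $W_\alpha$ is the least value of $\sum_{\beta\to\beta'}U(\Gamma_\beta,\Gamma_{\beta'})$ over spanning trees on $\{1,\dots,l\}$ directed towards $\alpha$, shifted so that $\min_\alpha W_\alpha=0$. A history on $(-\infty,0]$ that ends at $b$ is *optimal* if it approaches some $\Gamma_\alpha$ as $t\to-\infty$ and $W_\alpha+I=\phi(b)$.

We need three observations.

(i) $U$ is Lipschitz and obeys the triangle inequality. Also $U(a,b)\to\infty$ as $|b|\to\infty$, uniformly for bounded $a$. Indeed, $h(b,\epsilon b/|b|)\le0$ for small $\epsilon$ and large $|b|$, so that the Lagrangian there is at least $\epsilon\,d|b|/dt$.

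(ii) The growth conditions in (A1) do not restrict the singularities. Suppose only that $a\cdot F<0$ outside a ball and that $\phi\to\infty$ at infinity. Given a ball $B$ containing the limit sets, histories between points of $B$ that reach a large enough radius are too costly to matter. Beyond that radius we may deform $F$ into $-a/|a|$ and $\chi$ into the identity, keeping $a\cdot F<0$. This changes neither the limit sets nor $\phi$ on $B$.

(iii) Bounded momenta suffice. The geometric action [1, 17]

$$I_{\rm g}[a]=\int dt\,\big(|F|_a|\dot a|_a-F\cdot\chi^{-1}\dot a\big) \tag{4}$$

satisfies $I_{\rm g}\le I$. Traversing the same curve with speed $|\dot a|_a=|F|_a+\epsilon$, where $0<\epsilon\le1$, costs at most $I_{\rm g}$ plus $\epsilon/2$ times its length. Hence $I_{\rm g}$ is at least the value of $U$ between the end points. Moreover, $U$ is approached by histories whose momentum $P=\chi^{-1}(\dot a-F)$ obeys

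$$|P|\le P_*\equiv2\chi_0^{-1}\sup|F|+\chi_0^{-1/2}. \tag{5}$$

Finally, the integrand of (4) equals $P\cdot\dot a-h(a,P)$ for $P=\chi^{-1}(|F|_a\dot a/|\dot a|_a-F)$, with $P=0$ where $\dot a=0$. This choice also obeys (5).

### 2.2. Diffusive systems with several species

Let $\rho(x,t)$ be a vector of densities on $0\le x\le1$, with

$$\partial_t\rho+\partial_xJ=0,\qquad J=-D(\rho)\partial_x\rho+\sqrt{\sigma(\rho)}\,\eta, \tag{6}$$

where $\eta$ is white noise of strength $N^{-1}$. The mobility $\sigma$ is symmetric and positive definite, and the Einstein relation $2D=\sigma f''$ holds for a convex free energy $f$. There is no bulk field.

A species is *open* if reservoirs fix its density at both ends. It is *trapped* if its current vanishes at both ends, and then its total mass is fixed. A mixture in a closed vessel between two heat baths has both kinds: the energy is open and the particles are trapped.

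We write a prime for $\partial_x$ and $\|\cdot\|$ for the $L^2$ norm. Let $\mathcal V$ be the space of $H^1$ fields whose open components vanish at both ends. A *history* on $[0,T]$ consists of a bounded $\rho\in L^2(0,T;H^1)$, with the prescribed boundary values and masses, and a square-integrable $J$, such that

$$\frac{d}{dt}\int dx\,p\cdot\rho=\int dx\,p'\cdot J\qquad\text{for all }p\in\mathcal V. \tag{7}$$

Its action is

$$S=\frac12\int dt\int dx\,(J+D\rho')\cdot\sigma^{-1}(J+D\rho'). \tag{8}$$

Completing the square shows that, for any $p(t)\in\mathcal V$,

$$S\ge\int dt\Big(\int dx\,p'\cdot J-H[\rho,p]\Big),\qquad H[\rho,p]=\int dx\;p'\cdot\Big(\frac12\sigma p'-D\rho'\Big). \tag{9}$$

We define the least cost $\mathcal U(\rho,\tilde\rho)$, the limit sets, the LDF $\Phi$ and the optimal histories as in section 2.1, with $S$ in place of $I$. The $\omega$-limit sets are those of histories with zero action on $[0,\infty)$, taken in $L^2$. As usual in MFT, this variational problem is the starting point. We do not derive it from a lattice model, and we need no existence theory for the noiseless equation.

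A single open species cannot have competing limit sets, even with a constant field $E$. Its stationary profiles solve $D\rho'=\sigma E-J$. Solutions with the same $\rho(0)$ are strictly ordered in $J$, so at most one matches $\rho(1)$. Bounded solutions of such a scalar parabolic equation converge to a stationary one [18]. Several species are therefore necessary for (1).

## 3. Singularities in finite-dimensional systems

### 3.1. Competing limit sets

We first place the tilted ring of [3] in the plane. Use polar coordinates $(r,u)$, and let $V(u)=-f_0u-\frac12\cos2u$ with $0<f_0<1$. On the annulus $\frac12\le r\le2$, choose $F$ and $\chi$ so that the Lagrangian is

$$\tfrac14\,[\dot r+2\Lambda(r-1)]^2+\tfrac14\,[\dot u+V'(u)]^2 .$$

Extend them to the plane so that (A1) holds, the system is invariant under rotation by $\pi$, and the radial drift points towards the unit circle everywhere except at the origin. The limit sets are the repelling origin and four points $A_1<B_1<A_2<B_2$ of the circle. The $A_i$ are attractors and the $B_i$ are saddles.

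The radial term is at least $\frac{d}{dt}\Lambda(r-1)^2$, so leaving the annulus from the circle costs at least $\Lambda/4$. For large $\Lambda$, the cost between points of the circle is therefore that of the ring. There, climbing costs the increase of $V$ and descending is free.

Only stable limit sets are needed in (3) [1, Chapter 6, §4], and their weights are equal by symmetry. With $\Delta=V(B_1)-V(A_1)$, we obtain on the circle

$$\phi(u)=\min\{\Delta,\;V(u)-V(A_2)\},\qquad B_1\le u\le A_2. \tag{10}$$

The first option is the cost of arriving from $A_1$ over $B_1$. The second is the cost of climbing from $A_2$, and it decreases from $\Delta+\pi f_0$ to $0$ on this interval. Thus $\phi$ has a kink at which the dominant attractor changes.

### 3.2. Landau-like singularities

We next show that a single stable fixed point is compatible with any Landau theory. The first step expresses an LDF through a distance function.

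**Lemma 1.** *Let $\Omega=\{t\omega:\ \omega\in S^{n-1},\ 0\le t\le\varrho(\omega)\}$, with $\varrho$ smooth and positive. There is a system obeying (A1) and (A2), whose only limit set is the origin, such that*

$$\phi(b)={\rm const}+|b|+{\rm dist}(b,\Omega)\qquad\text{for }b\notin\Omega. \tag{11}$$

*The optimal histories to $b$ correspond one-to-one to the points of $\Omega$ nearest to $b$.*

*Proof.* Take a smooth drift that points radially inwards, equals $-b$ near the origin, and equals $-b/|b|$ for $|b|\ge\frac12\min\varrho$. Let $d$ be the signed distance to $\partial\Omega$, positive outside, and put $\Psi_1=|b|+d(b)$. In a thin collar of $\partial\Omega$, $\Psi_1$ is smooth, has a positive radial derivative, and solves $h(b,\nabla\Psi_1)=0$ with $\chi=1$.

Let $\Psi_0=|b|^2-\Lambda$, with $\Lambda$ so large that $\Psi_0<\Psi_1$ in the collar. Put $\Psi=(1-\kappa)\Psi_0+\kappa\Psi_1$. Here $\kappa$ is a smooth nondecreasing function of $|b|/\varrho(b/|b|)$ that rises from $0$ to $1$ within the collar, strictly inside $\Omega$. Then $\Psi$ has a positive radial derivative in $\Omega\setminus\{0\}$.

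Define the scalar $\chi=-2F\cdot\nabla\Psi/|\nabla\Psi|^2$ in $\Omega$, and $\chi=1$ outside. This function is positive and equals $1$ near the origin and near $\partial\Omega$, so it is smooth.

The Lagrangian is at least $d\Psi/dt$ along any history. In $\Omega$, the difference is $|\dot b-F-\chi\nabla\Psi|^2/2\chi$. Outside $\Omega$, the Lagrangian is

$$\tfrac12(|\dot b|^2+1)+\frac{d|b|}{dt}\ \ge\ |\dot b|+\frac{d|b|}{dt}\ \ge\ \frac{d\Psi}{dt}.$$

Equality requires $\dot b=F+\chi\nabla\Psi$ in $\Omega$. Outside, it requires unit-speed motion along a segment from a nearest point of $\Omega$.

On $\partial\Omega$, the field $F+\chi\nabla\Psi$ is the outward normal. Along its trajectories in $\Omega\setminus\{0\}$ we have $d\Psi/dt=-F\cdot\nabla\Psi>0$. Hence the backward trajectory from any boundary point stays in $\Omega$ and tends to the origin. Each nearest point thus gives exactly one history with equality, and $\phi=\Psi-\Psi(0)$. ∎

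**Proposition 2.** *Let $\mathcal L(q;c)$ be a smooth function of $q\in\mathbb R^k$ and $c\in\mathbb R^j$. Suppose that, for $|c|\le1$, all its minimizers over a closed ball $\mathcal B$ lie in the interior of $\mathcal B$. There is a system on $\mathbb R^{1+k+j}$ obeying (A1) and (A2), whose only limit set is a stable fixed point, and an injective affine map $c\mapsto b(c)$, such that*

$$\phi(b(c))=\min_{q\in\mathcal B}\mathcal L(q;c)+\text{a smooth function of }c,\qquad|c|\le1. \tag{12}$$

*The optimal histories to $b(c)$ correspond one-to-one to the minimizers $q$.*

*Proof.* After an affine change of $q$, we have $\mathcal B=\{|q|\le\frac12\}$, and all minimizers satisfy $|q|\le q_0<\frac12$. Cut off $\mathcal L$ outside $\mathcal B\times\{|c|\le1\}$ so that it has compact support. For small $\epsilon>0$, define

$$R=(1+\epsilon\mathcal L)^2,\qquad R^*(q,y)=\max_{c\in\mathbb R^j}\,[R(q;c)-|y-c|^2].$$

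The bracket is uniformly concave in $c$. So $R^*$ is smooth, $R^*=1+O(\epsilon)$, and

$$R^*(q,y)+|y-c|^2\ge R(q;c),\quad\text{with equality if and only if }y=c-\tfrac12\nabla_cR(q;c). \tag{13}$$

Use coordinates $(s,q,y)$ and set $b(c)=(0,0,c)$. Let $\Sigma$ be the graph of $s=\psi(q,y)\equiv-\sqrt{R^*-|q|^2}$ over $\{|q|<\frac12,\ |y|<3\}$. The left side of (13) is the squared distance from $b(c)$ to a point of $\Sigma$. Therefore

$${\rm dist}(b(c),\Sigma)=1+\epsilon\min_q\mathcal L(q;c).$$

There is one nearest point for each minimizer, and all of them lie in the compact part $\Sigma_0$ of $\Sigma$ where $|q|\le q_0$ and $|y|\le2$. Points below $\Sigma$ are strictly farther away, because $\psi<0$.

It remains to complete $\Sigma_0$ to a star-shaped domain. Take the center $O=(-\Lambda,0,0)$ with $\Lambda$ large. Parametrize the segment from $O$ to a point $(\psi(Y),Y)$ of $\Sigma$ by $t\in[0,1]$. Along it, $s-\psi$ has derivative $\Lambda+\psi(Y)-Y\cdot\nabla\psi(tY)>0$. The segment therefore stays below $\Sigma$ and meets it transversally at its end. Seen from $O$, $\Sigma$ is thus the radial graph of a smooth function $\varrho_\Sigma>1$ on an open set of directions.

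Put $\varrho=\kappa\varrho_\Sigma+1-\kappa$, where the cutoff $\kappa$ has compact support in this open set and equals $1$ in the directions of $\Sigma_0$. The resulting domain $\Omega$ contains $\Sigma_0$. Each of its points lies on $\Sigma$, below $\Sigma$, or within distance $1$ of $O$. So the points of $\Omega$ nearest to $b(c)$ are those found above.

Lemma 1, with origin $O$, gives $\phi(b(c))={\rm const}+\sqrt{\Lambda^2+|c|^2}+\epsilon\min_q\mathcal L$. Multiplying $\chi$ by $\epsilon$ divides $\phi$ by $\epsilon$ and yields (12). ∎

The order parameter may also range over a closed manifold. Embed the manifold in a ball, extend $\mathcal L$ so that it is constant along the normals of a tubular neighborhood, and add a large nonnegative penalty that vanishes only on the manifold. The range of $c$ can be made any ball by rescaling.

As an example, let $q$ be an angle, let $m\ge3$, and take

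$$\mathcal L=-\cos mq-c_1\cos q-c_2\sin q .$$

At $c=0$ there are $m$ minimizers. Consider one of the $m$ rays whose direction $q_*$ satisfies $\cos mq_*=-1$, and put $\beta=q-q_*$. On this ray,

$$\mathcal L={\rm const}+|c|(1-\cos\beta)-(1-\cos m\beta).$$

For $|c|\ge m^2$ the only minimizer is $\beta=0$, and it is quartic at $|c|=m^2$. For $0<|c|<m^2$ neither $0$ nor $\pi$ is a minimizer, so minimizers come in pairs $\pm\beta$ with different values of $\nabla_c\mathcal L$. The singular set thus contains a tree of $m$ switching lines that meet at one point and end in $m$ cusps.

## 4. Singularities in driven diffusive systems

### 4.1. The model

Fix $F$ and $\chi$ obeying (A1) and (A2). The densities are $\rho=(\theta,z_1,z_2)$, with $\theta\in\mathbb R$ and $z_1,z_2\in\mathbb R^n$. We write $z=z_1+iz_2$ and keep the real scalar product on $\mathbb C^n=\mathbb R^{2n}$. Real matrices act on real and imaginary parts separately.

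Introduce the rotated densities $w=w_1+iw_2\equiv e^{-i\theta}z$ and, for a constant $K>0$,

$$M=\frac{\chi(w_1)}{2\pi^2},\qquad\gamma=2ie^{i\theta}\chi(w_1)^{-1}F(w_1),\qquad g=iz+\frac{\gamma}{K}. \tag{14}$$

Define a symmetric matrix $L(\rho)$ by its quadratic form, and take

$$\xi\cdot L\xi=\xi_\theta^2+(\xi_z-g\xi_\theta)\cdot M(\xi_z-g\xi_\theta),\qquad\sigma=2L,\quad D=KL,\quad f=\tfrac K2|\rho|^2. \tag{15}$$

These coefficients are smooth functions of $\rho$ alone. The mobility is positive definite and grows at most quadratically, and the Einstein relation holds.

The species $\theta$ and $z_2$ are open and $z_1$ is trapped, with

$$\theta(0)=0,\quad\theta(1)=\pi,\qquad z_2(0)=z_2(1)=0,\qquad\int dx\,z_1=0. \tag{16}$$

The only drive is the difference between the two reservoir values of $\theta$. One may think of $\theta$ as an energy density and of $g$ as a thermodiffusion coefficient. Inverting $L$, the action becomes

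$$S=\frac14\int dt\int dx\,\big[(J_\theta+g\cdot J_z+K\theta')^2+Y\cdot M^{-1}Y\big],\qquad Y=J_z+KM(z'-g\theta'). \tag{17}$$

The plane of profiles and the observable in (1) are

$$\rho^a(x)=(\theta,z)=(\pi x,\;ae^{i\pi x}),\qquad a(\rho)=\int dx\,(z_1\cos\pi x+z_2\sin\pi x). \tag{18}$$

The profile $\rho^{a(\rho)}$ is the orthogonal projection of $\rho$ onto the plane.

The term $iz$ in $g$ is chosen to cancel the diffusion of $z$ on this plane, while deviations from the plane relax at rates of order $K$. On the plane $w_1=a$ at every $x$. Each point of the system therefore senses the collective variable $a$ locally, which lets local transport coefficients reproduce $F(a)$ and $\chi(a)$.

### 4.2. The large deviation function

**Theorem 3.** *There is $K_0$, depending only on $F$ and $\chi$, such that the following hold for all $K\ge K_0$.*

*(a) $\mathcal U(\rho^a,\rho^b)=U(a,b)$ for all $a,b$. The limit sets of the diffusive system are exactly the sets $\{\rho^a:a\in\Gamma_\alpha\}$.*

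*(b) Write a profile as $\rho=\rho^a+\delta$ with $a=a(\rho)$. Then*

$$\Phi[\rho]\ge\phi(a)+\tfrac K8\|\delta\|^2. \tag{19}$$

*If $\delta\in\mathcal V$ and $\|\delta\|_{H^1}\le1$, then also*

$$\Phi[\rho]\le\phi(a)+C\|\delta\|_{H^1}^2, \tag{20}$$

*with $C$ uniform for bounded $a$. In particular, (1) holds.*

*(c) The optimal density histories ending at $\rho^b$ are exactly the histories $\rho^{a(t)}$, where $a(t)$ is an optimal history ending at $b$.*

By (19) and (20), $\Phi$ is Fréchet differentiable at $\rho^a$, in the $H^1$ norm, if and only if $\phi$ is differentiable at $a$. Thus each singularity of $\phi$ is a singularity of the full functional, and the transverse directions add no further kinks on the plane.

### 4.3. Derivation

#### 4.3.1. Histories in the plane

Given $a(t)$, supplement $\rho^{a(t)}$ with the currents

$$J_z=\frac i\pi e^{i\pi x}\dot a,\qquad J_\theta=-K\pi-g\cdot J_z. \tag{21}$$

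The current ${\rm Re}\,J_z$ of the trapped species vanishes at both ends. The product $g\cdot J_z=(a+2\chi^{-1}F/K)\cdot\dot a/\pi$ does not depend on $x$. Hence (7) holds.

The first term of (17) vanishes. Since $z'-g\theta'=-\pi\gamma/K$, we have $Y=(i/\pi)e^{i\pi x}(\dot a-F)$. Therefore $S=I[a]$, and $\mathcal U(\rho^a,\rho^b)\le U(a,b)$.

Any other current for the same density history changes $J_z$ by $ic(t)$, with $c\in\mathbb R^n$ independent of $x$. The cross term in $Y\cdot M^{-1}Y$ is proportional to $\cos\pi x$ and integrates to zero. So $S\ge I[a]$ for every history in the plane.

#### 4.3.2. Distance from the plane

Put $\vartheta=\theta-\pi x$ and $y(x)=\int_0^xz_1$. Both vanish at the ends. Define

$$Q[\rho]=\frac K2\Big(\frac12\|\vartheta\|^2+\frac12\|z\|^2-\pi\int dx\,z_2\cdot y\Big). \tag{22}$$

Expand $z_1=\sum_{k\ge1}c_k\cos k\pi x$ and $z_2=\sum_{k\ge1}s_k\sin k\pi x$. Then $a(\rho)=(c_1+s_1)/2$, and the bracket in (22) equals

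$$\frac12\|\vartheta\|^2+\frac14|c_1-s_1|^2+\frac14\sum_{k\ge2}\Big(|c_k|^2+|s_k|^2-\frac2k\,c_k\cdot s_k\Big).$$

On the other hand, $\|\delta\|^2=\|\vartheta\|^2+\frac14|c_1-s_1|^2+\frac12\sum_{k\ge2}(|c_k|^2+|s_k|^2)$. Comparing term by term gives

$$\tfrac K8\|\delta\|^2\le Q\le\tfrac K2\|\delta\|^2. \tag{23}$$

The gradient of $Q$ is $\frac K2\big(\vartheta,\ z_1-\pi\int_x^1z_2,\ z_2-\pi y\big)$, which lies in $\mathcal V$ when $\rho\in H^1$ obeys (16). For $P\in\mathbb R^n$ we use the momentum field $p=\delta Q/\delta\rho+(0,Pe^{i\pi x})\in\mathcal V$. Its derivatives are

$$p_\theta'=\tfrac K2\vartheta',\qquad p_z'=\tfrac K2(z'-i\pi z)+\Pi,\qquad\Pi\equiv i\pi e^{i\pi x}P. \tag{24}$$

#### 4.3.3. Comparison of the Hamiltonians

The main estimate involves $\mathcal D[\rho]\equiv\|w'\|^2+\|\vartheta'\|^2$. It holds for all profiles, however far from the plane.

**Lemma 4.** *For $K\ge K_0$, every $\rho\in H^1$ obeying (16) and every $|P|\le P_*$ satisfy*

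$$H[\rho,p]\le h(a(\rho),P)-\mathcal D[\rho]. \tag{25}$$

*Proof.* By (9) and (15), $H=\int dx\,p'\cdot L(p'-K\rho')$. Let $X=\frac K2e^{i\theta}w'-\frac12\gamma\vartheta'$. Using $z'-i\theta'z=e^{i\theta}w'$ and $\theta'=\pi+\vartheta'$, we find

$$p_z'-gp_\theta'=\Pi+X,\qquad K(z'-g\theta')=2X-\pi\gamma .$$

The unbounded part $iz$ of $g$ has been absorbed into $w'$. Since $\int\vartheta'=0$,

$$H=-\frac{K^2}4\|\vartheta'\|^2+\int dx\,(\Pi+X)\cdot M(\Pi-X+\pi\gamma).$$

From $M\gamma=ie^{i\theta}F(w_1)/\pi^2$ we obtain

$$\Pi\cdot M\Pi=\tfrac12P\cdot\chi(w_1)P,\qquad\pi\,\Pi\cdot M\gamma=\cos\vartheta\;P\cdot F(w_1),$$

$$\pi X\cdot M\gamma=\frac K{2\pi}w_2'\cdot F(w_1)-\frac1\pi\vartheta'\mu(w_1),$$

where $\mu\equiv F\cdot\chi^{-1}F$. This gives the identity

$$\begin{aligned}H={}&\int dx\,h(w_1,P)-\int dx\,(1-\cos\vartheta)\,P\cdot F(w_1)\\&+\frac K{2\pi}\int dx\,w_2'\cdot F(w_1)-\frac1\pi\int dx\,\vartheta'\mu(w_1)\\&-\frac{K^2}4\|\vartheta'\|^2-\int dx\,X\cdot MX.\end{aligned} \tag{26}$$

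We bound each line. In this proof, $C$ denotes constants that depend only on $F$ and $\chi$. Let $\bar a=\int w_1$. By (16), both $w_2$ and $\vartheta$ vanish at the ends. Hence $|w_1-\bar a|$, $|w_2|$ and $|\vartheta|$ are everywhere at most $\sqrt{\mathcal D}$.

*First line.* Expand $h(w_1,P)$ about $\bar a$. The linear term integrates to zero, so this line is at most $h(\bar a,P)+C\mathcal D$.

*Second line.* Since $\int w_2'=0$ and $\int\vartheta'=0$, we may subtract $F(\bar a)$ from $F(w_1)$ and $\mu(\bar a)$ from $\mu(w_1)$. Both functions are Lipschitz, so this line is at most $C(1+K)\mathcal D$.

*Third line.* We have $M\ge\chi_0/2\pi^2$ and $|X|^2\ge\frac18K^2|w'|^2-\frac14|\gamma|^2\vartheta'^2$, and $\gamma$ is bounded. So this line is at most $(C-\nu K^2)\mathcal D$, with $\nu=\min(1/4,\chi_0/16\pi^2)$.

It remains to replace $\bar a$ by $a=a(\rho)=\int dx\,(w_1\cos\vartheta-w_2\sin\vartheta)$. If $\mathcal D\le\frac12$, then

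$$|a-\bar a|\le\tfrac12\mathcal D\,(|\bar a|+\sqrt{\mathcal D})+\tfrac12\mathcal D\le\mathcal D\,(1+|\bar a|)\le\tfrac12(1+|\bar a|).$$

On the segment from $\bar a$ to $a$, (A1) then gives $|\nabla_ah|\le C/(1+|\bar a|)$. Hence $|h(\bar a,P)-h(a,P)|\le C\mathcal D$. If $\mathcal D>\frac12$, the same bound holds because $h$ is bounded for $|P|\le P_*$.

Altogether $H\le h(a,P)+[C(1+K)-\nu K^2]\,\mathcal D$, which implies (25) for large $K$. ∎

#### 4.3.4. Lower bound on the action

Take any history on $[t_1,t_2]$, write $a(t)=a(\rho(t))$, and let $P(t)$ be measurable with $|P|\le P_*$. By (7), $\partial_t\rho$ is square integrable in time with values in the dual of $\mathcal V$. So $\rho$ is continuous in $L^2$, and the chain rule applies to the quadratic functional $Q$, as one sees by mollifying in time. It gives $\int dx\,p'\cdot J=P\cdot\dot a+dQ/dt$. Then (9) and (25) yield

$$S\ge\int dt\,[P\cdot\dot a-h(a,P)]+Q(t_2)-Q(t_1)+\int dt\,\mathcal D. \tag{27}$$

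With the choice of $P$ at the end of observation (iii), this becomes

$$S\ge U(a(t_1),a(t_2))+Q(t_2)-Q(t_1)+\int dt\,\mathcal D. \tag{28}$$

In particular,

$$\mathcal U(\rho^a,\rho)\ge U(a,a(\rho))+Q[\rho]. \tag{29}$$

Together with section 4.3.1, this proves $\mathcal U(\rho^a,\rho^b)=U(a,b)$. It also shows that a profile equivalent to $\rho^a$ must lie in the plane. The sets in part (a) are therefore complete equivalence classes.

#### 4.3.5. Limit sets and optimal histories

Each of these sets contains an $\omega$-limit set, because noiseless trajectories $a(t)$ give histories of zero action. We must show that there are no other limit sets.

Consider a history with zero action on $[0,\infty)$. By (28), $Q$ is nonincreasing, $\int_0^\infty\mathcal D\,dt<\infty$, and $U(a(t_1),a(t_2))\le Q(t_1)$ for $t_1<t_2$. By observation (i), $a(t)$ is bounded. By (23), so is $\|z\|$, and hence so is $\bar a$. Now

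$$\|z-\bar ae^{i\pi x}\|\le\|w-\bar a\|+|\bar a|\,\|\vartheta\|,$$

so $Q$ is at most a constant times $\mathcal D$ along this history. Thus $Q$ is integrable and monotone, and it tends to zero. It follows that $\rho(t)$ approaches the plane, and that all accumulation points of $a(t)$ are equivalent to each other.

Next apply (27) on $[t,t+1]$, with $P=\epsilon(\dot a-F)/|\dot a-F|$ where $\dot a\ne F$ and $P=0$ elsewhere. This gives

$$\epsilon\int_t^{t+1}|\dot a-F|\le Q(t)+C\epsilon^2$$

for all small $\epsilon$, so the integral tends to zero as $t\to\infty$. By Gronwall's inequality, the compact set of accumulation points of $a(t)$ is forward invariant under the flow of $F$. It therefore contains an $\omega$-limit set of that flow, and so it lies in a single $\Gamma_\alpha$. This proves (a).

The two systems have the same costs between limit sets, and hence the same weights $W_\alpha$. Inserting (29) and (23) into the formula for $\Phi$ proves (19). Part (a) gives $\Phi[\rho^a]=\phi(a)$.

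For (c), take an optimal history from the limit set $\alpha$ to $\rho^b$. Apply (28) with $t_2=0$ and $t_1\to-\infty$. Since $Q(t_1)\to0$,

$$\phi(b)=W_\alpha+S\ge W_\alpha+U(\Gamma_\alpha,b)+\int_{-\infty}^0dt\,\mathcal D\ge\phi(b)+\int_{-\infty}^0dt\,\mathcal D .$$

Hence $\mathcal D=0$ at almost all times. This means that $\theta=\pi x$ and that $w$ is real and independent of $x$, so the history lies in the plane. By section 4.3.1, $I[a]\le S$, and so $a(t)$ is optimal. The converse follows from (21).

#### 4.3.6. Upper bound near the plane

Let $\rho=\rho^b+\delta$ be as in (20), and let $\alpha$ attain the minimum in (3). Choose a point of an $\omega$-limit set in $\Gamma_\alpha$. By observation (iii), there is a history from this point to $b$ with action at most $U(\Gamma_\alpha,b)+\epsilon$ whose momentum obeys (5). Precede it by one unit of time of noiseless motion within the $\omega$-limit set, and let it end at $t=0$. On $[-1,0]$, both $a$ and $\dot a$ are then bounded independently of $\epsilon$.

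On this interval, and for $|\lambda|\le1$, modify the history of section 4.3.1 to

$$\rho_\lambda=\rho^{a(t)}+\lambda(1+t)\delta,\qquad J_\lambda=J-\lambda\int_0^x\delta .$$

This obeys (7), because the trapped components of $\delta$ have zero mass. It also satisfies $a(\rho_\lambda(t))=a(t)$.

Let $E(\lambda)$ be its action on $[-1,0]$. Inequality (27) with $P=\chi^{-1}(\dot a-F)$ gives $E(\lambda)\ge E(0)$, so $E'(0)=0$. The integrand of (8) is smooth in $\rho$ and quadratic in $(\rho',J)$, and $\sup|\delta|\le C\|\delta\|_{H^1}$. Hence $|E''|\le C\|\delta\|_{H^1}^2$, and

$$E(1)\le E(0)+C\|\delta\|_{H^1}^2 .$$

Letting $\epsilon\to0$ proves (20) and completes the proof of Theorem 3. ∎

### 4.4. Singularities under boundary driving

Combining Theorem 3 with section 3 supplies the behaviors listed as missing in [11].

(i) *Multiple limit sets.* Section 3.1 gives a system of five species with two stable steady states. On a circle of profiles its LDF has the form (10), with a kink where the dominant steady state changes.

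(ii) *All Landau theories.* For any $\mathcal L$ as in Proposition 2, there is a system of $2(k+j)+3$ species with a single steady state such that

$$\Phi[\rho^{b(c)}]=\min_q\mathcal L(q;c)+\text{a smooth function of }c .$$

It has exactly one optimal history for each minimizer. The choice $\mathcal L=q^{2m}+\sum_{i=1}^{2m-2}c_iq^i$ gives multicritical points of every order, which were obtained in [9] with a bulk field. The choice $\mathcal L=q_1^4+q_2^4+\cdots$, with lower-order terms as parameters, gives a critical point with a two-component order parameter. Any number of components can be obtained in the same way.

(iii) *Trees.* The example at the end of section 3.2 gives $m$ switching lines that meet at a profile with $m$ optimal histories and end in $m$ cusps, for every $m\ge3$.

More generally, every planar system obeying (A1) and (A2) has an exact copy with five species. The cusps at saddle points [4] and the infinite trees inside limit cycles [6] therefore carry over whenever they are present in such a system.

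## 5. Summary and outlook

We have shown that the LDF of any finite-dimensional system obeying (A1) and (A2) is both a cross-section and a contraction of the LDF of a boundary-driven diffusive system. Local conservation, the Einstein relation and the absence of a bulk field thus exclude none of the finite-dimensional singularities.

The construction has limitations. Its mobility is designed for the purpose, its densities are unbounded, and we have not derived it from a microscopic model. It uses trapped species, and we do not know whether (1) can hold exactly when all species are open. Competing limit sets are impossible with one species and occur with five, so the minimal number remains to be found. Theorem 3 also does not describe how the singular set continues away from the plane. Finally, which Landau-like singularities a single species can produce, and for which $D$ and $\sigma$, is not addressed here.
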